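\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bu}{{\bf u}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\gs}{g^\sharp}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\centerline{\bf #1:}\nopagebreak\medskip}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Two-phase solutions of dispersionless systems in 3D\\ and Einstein-Weyl geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov and Kruglikov proved, for four classes of dispersionless PDEs in 3D, that integrability by the method of hydrodynamic reductions is equivalent to the Einstein-Weyl property of the symbol. Their proof compares, class by class, two sets of conditions by computer algebra. We give one short proof for all four classes, in which neither set is computed. On a two-phase solution, the Einstein-Weyl equation is a compatibility condition of the Gibbons-Tsarev system, and two-phase solutions are enough to decide both properties.
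\end{abstract}

\section{Introduction}

Consider a PDE with independent variables $(x^1,x^2,x^3)=(x,y,t)$ whose formal linearization has a non-degenerate quadratic symbol $\gs=(g^{\alpha\beta})$. The inverse matrix then defines a conformal structure $g=g_{\alpha\beta}dx^\alpha dx^\beta$ on each solution. We are concerned with four classes of such equations. In each of them $\gs$ is a function of a field $\bu$ with values in a manifold $U$ of dimension $m$.

\medskip

\noindent{\bf Equations of type I:}
$$
\bigl(f^{\alpha\beta}(u)\bigr)_{x^\alpha x^\beta}=0.
$$
Here $\bu=u$, $m=1$ and $g^{\alpha\beta}=df^{\alpha\beta}/du$. The integrable cases were found in \cite{FHZ}.

\smallskip

\noindent{\bf Equations of type II} (quasilinear wave equations):
$$
g^{\alpha\beta}(u_x,u_y,u_t)\,u_{x^\alpha x^\beta}=0.
$$
Here $\bu=(u_x,u_y,u_t)$ and $m=3$; see \cite{BFT}.

\smallskip

\noindent{\bf Equations of type III} (dispersionless Hirota equations):
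$$
F(\Hess u)=0.
$$
Here $\bu=\Hess u$ lies on the hypersurface $U=\{F=0\}$, so that $m=5$, and $\gs$ is defined by $g^{\alpha\beta}s_{\alpha\beta}=dF(s)$ for symmetric matrices $s$; see \cite{FHK}.

\smallskip

\noindent{\bf Equations of type IV} (two-component systems of hydrodynamic type):
$$
A(\bu)\bu_x+B(\bu)\bu_y+C(\bu)\bu_t=0.
$$
Here $m=2$ and $\gs(\theta,\theta)=\det(\theta_1A+\theta_2B+\theta_3C)$; see \cite{FKh2}.

\medskip

The conic $\gs(\theta,\theta)=0$ is called the dispersion relation. Writing $D_\alpha$ for the total derivative by $x^\alpha$, set
\begin{equation}
\omega_\alpha=2g_{\alpha\beta}D_\gamma(g^{\beta\gamma})+D_\alpha(\ln\det g_{\beta\gamma}),
\label{omega}
\end{equation}
and let $\DD$ be the symmetric connection with $\DD g=\omega\otimes g$. The pair $(g,\omega)$ is {\it Einstein-Weyl} if the symmetrized Ricci tensor of $\DD$ is proportional to $g$. Our aim is to give a simple proof of the main theorem of Ferapontov and Kruglikov \cite[Theorems 3, 5, 7, 9]{FK}.

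\begin{theorem}\label{main}
An equation of type I, II or III, or a system of type IV with nonconstant dispersion relation, is integrable by the method of hydrodynamic reductions if and only if the pair $(g,\omega)$ is Einstein-Weyl on every solution.
\end{theorem}

In \cite{FK} the Einstein-Weyl equations are expanded by computer, separately for each class, and matched with the integrability conditions of \cite{FHZ,BFT,FHK,FKh2}. A second argument is offered there for types II and IV. It starts from a Lax pair, whose existence rests on the same integrability conditions. The theorem was later extended, again by computation, to systems associated with fourfolds in ${\bf Gr}(3,5)$ \cite{DFKN}. Calderbank and Kruglikov \cite{CK} related the Einstein-Weyl property to Lax pairs in general, but their argument does not involve hydrodynamic reductions. Calderbank \cite{Cal} interpreted reductions as nets in $U$, and pointed out that the equivalence in Theorem \ref{main} still lacked a conceptual explanation.

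Hydrodynamic reductions are governed by a Gibbons-Tsarev system. It has two compatibility conditions, one for the characteristic speeds and one for the amplitudes. Our proof has three steps:

\begin{itemize}
\item The second compatibility condition follows from the first (Proposition \ref{P1}). This is the only place where the extra hypothesis for type IV is needed.

\item The first condition is equivalent to the Einstein-Weyl property of all two-phase solutions (Proposition \ref{P2}).

\item If all two-phase solutions are Einstein-Weyl, then all solutions are (Proposition~\ref{P3}). The reason is that curvature is only quadratic in the first derivatives of $\bu$.
\end{itemize}

Sect.~2 contains two elementary lemmas. The first step is carried out in Sect.~3, and the other two in Sect.~4. The only results we quote are two classical local existence theorems, both stated in Sect.~3. Borrowed ideas are credited where they appear.

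\bigskip

\noindent{\bf Conventions.} As in \cite{FK}, everything is local, and the data are either real and smooth with $g$ Lorentzian, or holomorphic. The analytic elliptic case is covered by complexification. The manifold $U$ is connected. The words `on every solution' may be read literally, or as `modulo the equation and its differential consequences'; Proposition \ref{P3} shows that the two readings agree. Repeated Greek indices are summed. Latin indices label phases and are not summed.

\section{Preliminaries}

A non-degenerate conic meets a line in at most two points. Hence $\gs(\theta,\eta)\ne0$ for non-proportional null covectors $\theta,\eta$, and any three pairwise non-proportional null covectors are linearly independent.

\medskip

\noindent{\bf Jets of solutions.} Equations of types II--IV are first order quasilinear systems for $\bu$. For type II the system says that $D_\alpha\bu_\beta$ is symmetric and trace-free, and for type III that $D_\alpha\bu_{\beta\gamma}$ is totally symmetric. Fix a point of $U$, with tangent space $T$, and local coordinates near it. Let $V$ be the space of covectors. For all four types, the derivatives $v=(D_\alpha\bu)$ and $\sigma=(D_\alpha D_\beta\bu)$ of a solution satisfy relations of the form
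\begin{equation}
v\in\Sigma_1,\qquad L(\sigma)+Q(v\otimes v)=0,
\label{jets}
\end{equation}
where $\Sigma_1\subset V\otimes T$ is a subspace and $L,Q$ are linear maps. For type I, $\Sigma_1=V$ and the second relation is the equation itself. For the other types, (\ref{jets}) consists of the first order system and its derivatives. Put $\Sigma_0=T$ and $\Sigma_2=\ker L\subset S^2V\otimes T$.

For types I, II, III the space $\Sigma_k$ consists of the trace-free symmetric tensors of rank $k$, $k+1$, $k+2$, respectively. In three dimensions, such tensors of rank $n$ form a space of dimension $2n+1$. For type IV, choose $t$ so that $C$ is invertible; an element of $\Sigma_k$ is then given by its $2(k+1)$ components not involving $t$. So in every case
$$
\dim\Sigma_k=2k+m.
$$
To a null covector $\theta$ we assign a vector $\xi(\theta)\in T$:
$$
{\rm I:}\ \xi=1,\qquad {\rm II:}\ \xi=\theta,\qquad {\rm III:}\ \xi=\theta\otimes\theta,\qquad
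{\rm IV:}\ \xi\ \text{spans}\ \ker(\theta_1A+\theta_2B+\theta_3C).
$$
The last kernel is a line: if the matrix vanished, $\theta$ would lie in the radical of $\gs$.

\begin{lemma}\label{span}
For $k=0,1,2$ the space $\Sigma_k$ is spanned by the tensors $\theta^{\otimes k}\otimes\xi(\theta)$, where $\theta$ runs over any infinite set of null directions.
\end{lemma}

\begin{pf}
These tensors belong to $\Sigma_k$. Parametrize the conic by a covector $\theta(p)$ whose components form a basis of the polynomials of degree $\le2$. For types I--III the components of $\xi$ then span the polynomials of degree $\le m-1$. The same can be arranged for type IV: take $\xi=(1,p)^t$ and solve $(\theta_1A+\theta_2B+\theta_3C)\xi=0$ for $\theta$. The solution is unique up to scale, since the null cone contains no plane, and it is quadratic in $p$ by Cramer's rule.

Thus the components of $\theta^{\otimes k}\otimes\xi$ span the polynomials of degree $\le2k+m-1$. Its values at infinitely many $p$ therefore span a space of dimension $2k+m$.
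\end{pf}

\noindent{\bf The Weyl connection.} The Christoffel symbols $\Gamma^\gamma_{\alpha\beta}$ of $\DD$ are those of $g$ minus $\frac12(\omega_\alpha\delta^\gamma_\beta+\omega_\beta\delta^\gamma_\alpha-g_{\alpha\beta}\omega^\gamma)$. Taking the trace gives
$$
g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}=-D_\alpha g^{\alpha\gamma}-\tfrac12g^{\alpha\gamma}D_\alpha\ln\det g+\tfrac12\omega^\gamma .
$$
So formula (\ref{omega}) says that the coordinates $x,y,t$ are harmonic for $\DD$:
\begin{equation}
g^{\alpha\beta}\Gamma^\gamma_{\alpha\beta}=0.
\label{harm}
\end{equation}
This restates an identity for the wave operator noted in \cite[Sect.~3]{FK}. We need nothing else about $\omega$.

Let $Z$ be the four-dimensional bundle of null directions $[\theta]$ over the domain of a solution. Since $\DD$ preserves null cones, it induces a connection on $Z$. Let $\Pi$ be the distribution whose plane at $[\theta]$ is the horizontal lift of $\ker\theta$. The following criterion is due to Cartan \cite{Cartan}.

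\begin{lemma}\label{cartan}
The pair $(g,\omega)$ is Einstein-Weyl if and only if $\Pi$ is integrable.
\end{lemma}

\begin{pf}
Let $\ell$ be the null vector dual to $\theta$, and let $\ell,e$ be a basis of $\ker\theta$. Since $\DD$ is symmetric, the bracket of two sections of $\Pi$ projects into $\ker\theta$. Its vertical part is given by the curvature $\mathcal R$. So the Frobenius condition at $[\theta]$ says that $\mathcal R(e,\ell)\ell$ is a multiple of $\ell$.

Each operator $\mathcal R(X,Y)$ is the sum of a skew operator and a scalar. Hence the map $X\mapsto\mathcal R(X,\ell)\ell$ takes values in $\ell^\perp=\ker\theta$. It also annihilates $\ell$. Its trace $\Ric(\ell,\ell)$ is therefore the $e$-component of $\mathcal R(e,\ell)\ell$. Finally, a quadratic form vanishes on all null vectors exactly when it is proportional to $g$.
\end{pf}

\section{The method of hydrodynamic reductions}

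Let the phases $R^1,\dots,R^N$ satisfy $R^i_y=\mu^i(R)R^i_x$ and $R^i_t=\lambda^i(R)R^i_x$, that is,
\begin{equation}
dR^i=r^i\theta^i,\qquad r^i=R^i_x,\quad \theta^i=dx+\mu^idy+\lambda^idt,
\label{R}
\end{equation}
with pairwise distinct $\theta^i$. Write $\partial_i=\partial/\partial R^i$. The two flows commute if and only if
\begin{equation}
\partial_j\theta^i=a_{ij}(\theta^j-\theta^i),\qquad i\ne j,
\label{comm}
\end{equation}
for some functions $a_{ij}$. In that case (\ref{R}) has a local solution with arbitrary data on the $x$-axis; see \cite{Tsarev}. This is the first of the two existence theorems. Differentiating (\ref{R}) and using $D_\alpha r^i=D_x(r^i\theta^i_\alpha)$, we get
\begin{equation}
\Hess R^i=r^i_x\,\theta^i\otimes\theta^i+(r^i)^2\partial_i(\theta^i\otimes\theta^i)
+\sum_{j\ne i}r^ir^ja_{ij}(\theta^j\otimes\theta^j-\theta^i\otimes\theta^i).
\label{hess}
\end{equation}

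An {\it $N$-component reduction} consists of commuting flows (\ref{R}) and a map $\bu(R)$, with all $\partial_i\bu\ne0$, that takes every solution of (\ref{R}) to a solution of the equation. These are the {\it $N$-phase solutions}. For type I we substitute $u(R)$ directly into the second order equation, as in \cite{FHZ}, from which \cite{FK} takes its integrability criterion for this class.

\medskip

\noindent{\bf Definition} \cite{FKh1}. {\it An equation is integrable by the method of hydrodynamic reductions if, at each point of $U$ and for each $N$, it has a family of $N$-component reductions depending on $N$ arbitrary functions of one variable.}

\medskip

Let $\gs_\xi$ denote the derivative of the matrix $\gs$ along $\xi\in T$, and for distinct null $\theta,\eta$ put
\begin{equation}
\kappa(\theta,\eta)=-\frac{\gs_{\xi(\eta)}(\theta,\theta)}{2\gs(\theta,\eta)}.
\label{kappa}
\end{equation}
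From now on null covectors are normalized as in (\ref{R}), and $\xi=(1,p)^t$ for type IV. This omits at most three points of each conic, which is harmless because all our formulae are rational along the conic.

We claim that reductions are precisely the solutions, with distinct null $\theta^i$ and nonzero amplitudes $w_i$, of the {\it Gibbons-Tsarev system} (cf.\ \cite{GT1,FKh1,FHZ,OS})
\begin{equation}
\partial_i\bu=w_i\,\xi(\theta^i),\qquad
\partial_j\theta^i=\kappa(\theta^i,\theta^j)\,w_j\,(\theta^j-\theta^i),\qquad
\partial_jw_i=h(\theta^i,\theta^j)\,w_iw_j,
\label{GT}
\end{equation}
where $i\ne j$ and $h$ is given below. Both $\kappa$ and $h$ also depend on $\bu$. Once $\theta^i$ is known to be null, the middle equation follows by applying $\partial_j$ to $\gs(\theta^i,\theta^i)=0$ and using (\ref{comm}). Thus
$$
a_{ij}=\kappa(\theta^i,\theta^j)\,w_j .
$$
It remains to obtain the nullity of $\theta^i$ and the other two equations.

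\medskip

\noindent{\bf Type I.} Put $w_i=\partial_iu$ and substitute (\ref{R}), (\ref{hess}) into $g^{\alpha\beta}u_{x^\alpha x^\beta}+(\gs)'(du,du)=0$. The coefficient of $r^i_x$ is $w_i\gs(\theta^i,\theta^i)$, so $\theta^i$ is null. The coefficient of $(r^i)^2$ is $\partial_i\bigl(w_i\gs(\theta^i,\theta^i)\bigr)$, which then vanishes. The coefficient of $r^ir^j$ gives the last equation of (\ref{GT}), with
$$
h(\theta,\eta)=-(\gs)'(\theta,\eta)/\gs(\theta,\eta).
$$

\noindent{\bf Types II--IV.} The first order system holds for all $r^i$ if and only if $\theta^i\otimes\partial_i\bu\in\Sigma_1$ for each $i$. This means that $\theta^i$ is null and $\partial_i\bu=w_i\xi^i$, where $\xi^i=\xi(\theta^i)$. The equality $\partial_j\partial_i\bu=\partial_i\partial_j\bu$ becomes
$$
(\partial_jw_i)\,\xi^i-(\partial_iw_j)\,\xi^j=w_j\partial_i\xi^j-w_i\partial_j\xi^i .
$$
The right-hand side is $w_iw_j$ times a known function of $\bu,\theta^i,\theta^j$. As $\xi^i,\xi^j$ are independent, there is at most one solution $(\partial_jw_i,\partial_iw_j)$. In each case one exists:
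\begin{itemize}
\item For type II take $h(\theta,\eta)=\kappa(\theta,\eta)+\kappa(\eta,\theta)$. Then
$\partial_j\partial_i\bu=w_iw_j\bigl(\kappa(\theta^j,\theta^i)\theta^i+\kappa(\theta^i,\theta^j)\theta^j\bigr)$, which is symmetric in $i,j$.
\item For type III the numerator in (\ref{kappa}) is $d^2F(\theta\otimes\theta,\eta\otimes\eta)$, so $\kappa$ is symmetric. Take $h=2\kappa$. Then
$\partial_j\partial_i\bu=w_iw_j\kappa(\theta^i,\theta^j)(\theta^i\otimes\theta^j+\theta^j\otimes\theta^i)$, again symmetric.
\item For type IV the vectors $\xi^i,\xi^j$ form a basis of $T$. The formula for $h$ will not be needed.
\end{itemize}
All these steps are reversible, which proves the claim.

\medskip

Now regard $\bu,\theta^i,w_i$ as variables, and $\partial_j$ as derivations defined by (\ref{GT}). We have $[\partial_j,\partial_k]\bu=0$ by the choice of $h$. The remaining compatibility conditions, for distinct $i,j,k$, are
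\begin{align}
[\partial_j,\partial_k]\,\theta^i&=0,\label{C1}\\
[\partial_j,\partial_k]\,w_i&=0.\label{C2}
\end{align}
The second existence theorem is Darboux's \cite[Livre III, Ch.~I]{Darboux}; see also \cite{BJK}. {\it Suppose that a system prescribes some first derivatives of each unknown as functions of the unknowns. Suppose that, whenever two derivatives of one unknown are prescribed, the mixed derivatives can be computed from the system and agree identically. Then there is a unique local solution in which each unknown takes arbitrarily given values on the coordinate subspace of its non-prescribed directions.}

It follows that {\it integrability is equivalent to the identities} (\ref{C1}), (\ref{C2}), which is how the definition is used in practice \cite{FKh2,FHZ}. Indeed, if they hold, we may prescribe $\bu(0)$, and $\theta^i,w_i$ on the $R^i$-axis. This gives $2N$ functions of one variable, of which $N$ are absorbed by reparametrizing the phases. Conversely, fix $\bu$. Up to factors $w$, the left-hand sides of (\ref{C1}), (\ref{C2}) are fixed rational functions of three points of the conic. A reduction with $3n$ components makes them vanish on an $n\times n\times n$ grid, and for large $n$ this forces them to vanish identically.

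For $N=2$ the conditions (\ref{C1}), (\ref{C2}) are empty. Thus {\it every} equation, integrable or not, has two-phase solutions with arbitrarily prescribed values of $\bu$, $\theta^1\ne\theta^2$, $w_i\ne0$, $r^i$ and $r^i_x$ at a point.

\begin{proposition}\label{P1}
Under the hypotheses of Theorem \ref{main}, identity (\ref{C1}) implies (\ref{C2}). Hence integrability is equivalent to (\ref{C1}) alone.
\end{proposition}

A related statement, for Gibbons-Tsarev systems with a pole on the diagonal, is \cite[Proposition 4.1]{Od}. Our argument needs no pole. It uses the classical consistency of Darboux's equations for conjugate nets \cite{Darboux,Tsarev}.

\medskip

\begin{pf}
Expand (\ref{C1}) by means of (\ref{comm}). The covectors $\theta^j-\theta^i$ and $\theta^k-\theta^i$ are independent, and the coefficient of the former gives Darboux's equations
\begin{equation}
\partial_ka_{ij}=a_{ij}a_{jk}+a_{ik}a_{kj}-a_{ij}a_{ik}.
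\label{Darb}
\end{equation}
Apply $\partial_l$ for a fourth index $l$, and use (\ref{Darb}) again:
$$
\partial_l\partial_ka_{ij}=2a_{ij}a_{ik}a_{il}+\sum a_{ib}(a_{bc}-a_{ic})a_{cd},
$$
where the sum is over the six permutations $(b,c,d)$ of $(j,k,l)$. This is symmetric in $k$ and $l$. The derivation $[\partial_k,\partial_l]$ annihilates $\bu,\theta^i,\theta^j$, so
\begin{equation}
0=[\partial_k,\partial_l]\,a_{ij}=\kappa(\theta^i,\theta^j)\,[\partial_k,\partial_l]\,w_j .
\label{key}
\end{equation}
Hence (\ref{C2}) holds at each point $\bu$ where the rational function $\kappa$ is not identically zero.

To describe these points, rescale $\gs$ to have constant determinant, which does not affect $\kappa$. Let $G$ be the array of its first derivatives on $U$. If $\kappa\equiv0$ at $\bu$, then each $\gs_{\xi(\eta)}$ vanishes on the null cone. It is then a multiple of $\gs$, and so is zero by the normalization. Since the $\xi(\eta)$ span $T$, we get $G(\bu)=0$. Thus (\ref{C2}) holds where $G\ne0$, and by continuity on the closure of this set. What is left is an open set $U_0$ on which the dispersion relation is locally constant.

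For types II and III we have $h=0$ on $U_0$, so (\ref{C2}) holds there. For type I, $h$ depends only on $u$ on $U_0$, and $\partial_k\partial_jw_i=(h'+2h^2)w_iw_jw_k$ is symmetric.

For type IV we show that $U_0$ is empty. In the analytic case this is the hypothesis. In the smooth case, note that $\kappa$ depends linearly and injectively on $G$. Locally, therefore, the entries of $G$ are combinations, with smooth coefficients, of finitely many functions $\kappa(\theta(\bu),\eta(\bu))$. Both $\kappa$ and its derivatives along the conic are linear in $G$, so (\ref{Darb}) bounds the derivative of each of these functions along $\xi(\theta^k)$ by ${\rm const}\cdot|G|$. The vectors $\xi(\theta^k)$ span $T$, so locally $|dG|\le{\rm const}\cdot|G|$. By Gronwall's inequality, a single zero of $G$ would give $G\equiv0$ on $U$, contrary to the hypothesis.
\end{pf}

\section{Two-phase solutions and Einstein-Weyl geometry}

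Take a two-phase solution of any equation of types I--IV. Add a third null covector $\theta^0$, with no amplitude of its own, and let it obey the middle equation of (\ref{GT}):
\begin{equation}
d\theta^0_\beta=\sum_{j=1,2}a_{0j}\,(\theta^j_\beta-\theta^0_\beta)\,dR^j,\qquad a_{0j}=\kappa(\theta^0,\theta^j)\,w_j.
\label{Low}
\end{equation}
By (\ref{kappa}), this preserves the nullity of $\theta^0$. In terms of a coordinate $p$ on the conic, it is a single Pfaffian equation
$$
\pi=dp-f_1\,dR^1-f_2\,dR^2=0,\qquad f_j=f_j(R^1,R^2,p),
$$
defined on a dense open subset of $Z$. Equations of this kind go back to the L\"owner equation of Gibbons and Tsarev \cite{GT2}; see also \cite[Sect.~4]{FKh2} and \cite{OS,Od}.

\medskip

\noindent{\bf Example.} For the dKP equation $u_{xt}-(uu_x)_x-u_{yy}=0$, the null covectors are $\theta^0=dx+p\,dy+(u+p^2)\,dt$, and $f_j=w_j/(\mu^j-p)$. The distribution $\theta^0=\pi=0$ is spanned by
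$$
\partial_y-p\,\partial_x+u_x\partial_p,\qquad \partial_t-(u+p^2)\,\partial_x+(u_y+pu_x)\,\partial_p .
$$
The phases have dropped out, leaving the usual Lax pair. The next proposition explains why.

\begin{proposition}\label{P2}
On a two-phase solution, the equations $\theta^0=\pi=0$ define Cartan's distribution $\Pi$. Identity (\ref{C1}) holds if and only if $(g,\omega)$ is Einstein-Weyl on all two-phase solutions.
\end{proposition}

\begin{pf}
Fix a point of $Z$ where $\pi$ is defined. Choose a field $\theta$ of null covectors whose graph passes through this point and is tangent there to $\ker\pi$. Since $dR^j=r^j\theta^j$, at this point (\ref{Low}) reads
\begin{equation}
D_\alpha\theta_\beta=\rho_\alpha\theta_\beta+s_{\alpha\beta},\qquad
\rho=-\sum_ja_{0j}\,dR^j,\quad s=\sum_ja_{0j}r^j\,\theta^j\otimes\theta^j.
\label{s}
\end{equation}
The tensor $s$ is symmetric, and it is trace-free because $\theta^1,\theta^2$ are null. By (\ref{harm}), the tensor $\tau_{\alpha\beta}=s_{\alpha\beta}-\Gamma^\gamma_{\alpha\beta}\theta_\gamma$ is also symmetric and trace-free, and
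$$
\DD_\alpha\theta_\beta=\rho_\alpha\theta_\beta+\tau_{\alpha\beta}.
$$
Take the basis $\ell,e$ of $\ker\theta$ as in Lemma \ref{cartan}. Differentiating $\gs(\theta,\theta)=0$ gives $\tau(\cdot,\ell)=0$. The trace of $\tau$ therefore equals $\tau(e,e)/g(e,e)$, so $\tau(e,e)=0$. Thus $\tau$ vanishes on $\ker\theta\times\ker\theta$, which means that $\DD_X\theta$ is a multiple of $\theta$ for all $X\in\ker\theta$. So the lift of $\ker\theta$ to $\ker\pi$ is horizontal for $\DD$. This is the first assertion.

Now apply the Frobenius test to the one-forms $\theta^0=\theta^0_\beta dx^\beta$ and $\pi$. Modulo $\pi$ we have
$$
d\theta^0\equiv\rho\wedge\theta^0,\qquad
d\pi\equiv-\bigl([\partial_1,\partial_2]\,p\bigr)\,dR^1\wedge dR^2
=-r^1r^2\bigl([\partial_1,\partial_2]\,p\bigr)\,\theta^1\wedge\theta^2 .
$$
The first formula follows from (\ref{s}), as $s$ is symmetric. In the second, $\partial_jp=f_j$, and the commutator is computed from (\ref{GT}). Since $\theta^0\wedge\theta^1\wedge\theta^2\ne0$, the distribution $\Pi$ is integrable if and only if
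$$
r^1r^2\,[\partial_1,\partial_2]\,\theta^0=0
$$
wherever $\pi$ is defined. All values of $\bu,\theta^1,\theta^2,w_1,w_2$ occur on two-phase solutions with $r^1r^2\ne0$. The second assertion now follows from Lemma \ref{cartan}.
\end{pf}

It is remarked in \cite[Sect.~9]{FK} that the multi-phase solutions of an integrable equation are, in a sense, dense. The version we need involves only two phases and does not assume integrability.

\begin{proposition}\label{P3}
If $(g,\omega)$ is Einstein-Weyl on all two-phase solutions, then the Einstein-Weyl equations hold at every jet satisfying (\ref{jets}), and hence on every solution.
\end{proposition}

\begin{pf}
Fix $\bu$. The Christoffel symbols of $\DD$ are linear in $v$, with coefficients depending on $\bu$. So the trace-free symmetrized Ricci tensor is a {\it linear} function of the pair $(v\otimes v,\sigma)$. Let $W$ be the linear span of the pairs that come from two-phase solutions. It suffices to show that $W$ contains every pair satisfying (\ref{jets}).

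First take a two-phase solution with $r^1=r^2=r^2_x=0$ and $r^1_x=w_1=1$ at a point. By (\ref{hess}), its pair is $\bigl(0,\ \theta^1\otimes\theta^1\otimes\xi(\theta^1)\bigr)$. Lemma \ref{span} gives $0\oplus\Sigma_2\subset W$.

Now let $(v,\sigma)$ satisfy (\ref{jets}). By Lemma \ref{span}, $v=v_1+\dots+v_n$, where $v_i$ is a multiple of $\theta^i\otimes\xi(\theta^i)$ and the $\theta^i$ are distinct. Then
$$
v\otimes v=\sum_{i<j}(v_i+v_j)\otimes(v_i+v_j)-(n-2)\sum_iv_i\otimes v_i .
$$
Each $v_i+v_j$, and each $v_i$, is the first derivative at a point of some two-phase solution. Hence $(v\otimes v,\sigma')\in W$ for some $\sigma'$. The second relation (\ref{jets}) is linear in the pair, so it holds on all of $W$. Therefore $\sigma-\sigma'\in\ker L=\Sigma_2$, and $(v\otimes v,\sigma)\in W$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By Proposition \ref{P1}, integrability is equivalent to (\ref{C1}). By Proposition \ref{P2}, this is equivalent to the Einstein-Weyl property on all two-phase solutions. By Proposition \ref{P3}, that is equivalent to the Einstein-Weyl property on every solution.
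\end{pf}

\section{Concluding remarks}

\noindent{\bf (a)} Formula (\ref{key}) accounts for the exception in Theorem \ref{main}. If the dispersion relation is constant, then $\kappa=0$, so (\ref{C1}) is empty and says nothing about the amplitudes. For types I--III the equation is then linear, up to a change of the unknown. For type IV it need not be integrable: \cite{FK} gives the example $u^1_t=qu^2_y$, $u^1_y=qu^2_x$ with generic $q(u^1,u^2)$.

\medskip

\noindent{\bf (b)} The proof shows why one formula for $\omega$ serves all four classes. The tensor $s$ in (\ref{s}) is always trace-free, and (\ref{omega}) is exactly the condition under which this property survives the passage from $D$ to $\DD$.

\medskip

\noindent{\bf (c)} The paper \cite{FK} also contains a separate criterion of linearizability in terms of conformal flatness, and conjectures on self-duality in 4D. These are not treated here.

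\end{document}
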